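\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Dg}{\overrightarrow{\triangle}_g}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}_{\tau,\psi,V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\xa}{x_\alpha}
\newcommand{\dv}{\operatorname{div}_g}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Stability of the Einstein-Lichnerowicz system]{A short proof of stability for the Einstein-Lichnerowicz constraint system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Premoselli's a priori estimate for the focusing Einstein-Lichnerowicz constraint system. The argument blows up only at the global maximum, and its only global estimate on the difference between the solution and a bubble is a lower bound. It applies on every closed manifold, locally conformally flat or not. We deduce that the system is stable with respect to the physics data. In dimensions $n\ge6$, the original formulation of the stability theorem omits a condition at the local maxima of the potential, and we show by an example that it is false without it.
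\end{abstract}

\maketitle

\section{Introduction}

Initial data for the Einstein equations coupled to a scalar field with potential $V\in C^\infty(\RR)$ must satisfy the constraint equations. When they do, they generate a maximal space-time development \cite{CG}. The conformal method solves the constraints by freezing part of the data. Let $(M,g)$ be a closed (compact, connected, without boundary) Riemannian manifold of dimension $n\ge3$. One chooses \emph{physics data} $D=(\psi,\pi,\tau,\sigma)$, made of three functions and a traceless, divergence-free symmetric $2$-tensor. What remains, see \cite{CIP}, is the \emph{Einstein-Lichnerowicz constraint system} for a function $\vp>0$ and a $1$-form $W$:
\begin{equation}\label{CD}\tag{$C_{D,V}$}
\left\{\begin{aligned}
&\frac{4(n-1)}{n-2}\triangle_g\vp+\big(R(g)-|\nabla\psi|_g^2\big)\vp=\cB\,\vp^{2^*-1}+\frac{\pi^2+|\sigma+\Lg W|_g^2}{\vp^{2^*+1}},\\
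&\Dg W=-\frac{n-1}{n}\vp^{2^*}\nabla\tau-\pi\nabla\psi .
\end{aligned}\right.
\end{equation}
Here $2^*=\frac{2n}{n-2}$, $\triangle_g=-\dv\nabla$, $R(g)$ is the scalar curvature, and
\[
\cB=2V(\psi)-\tfrac{n-1}{n}\tau^2,\qquad \Lg W_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n(\dv W)g_{ij},
\]
while $\Dg=-\dv\Lg$ is the Lam\'e operator. The system does not see the space $K_g=\ker\Lg$ of conformal Killing $1$-forms, so we always take $W$ to be $L^2$-orthogonal to $K_g$. The data are called \emph{focusing} if $\cB>0$ in $M$.

\medskip

Whether the solutions stay under control when $D$ and $V$ are perturbed is the question studied by Premoselli in \cite{P}. We prove the following form of his stability theorem.

\begin{theo}\label{main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, and let $V$ and $D$ be smooth and focusing, with $\pi\not\equiv0$. If $n\ge6$, suppose that $\tau$ and $\psi$ have no common critical point, and that there is no point of $M$ at which
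\begin{equation}\label{exc}
\nabla\tau=0,\qquad\triangle_g\tau=0,\qquad V'(\psi)=0,\qquad(n-4)V''(\psi)\le-\cB .
\end{equation}
Let $V_\alpha$ and $D_\alpha=(\psi_\alpha,\pi_\alpha,\tau_\alpha,\sigma_\alpha)$ be smooth potentials and data with
\[
\|V_\alpha-V\|_{C^2}+\|\tau_\alpha-\tau\|_{C^3}+\|\psi_\alpha-\psi\|_{C^2}+\|\pi_\alpha-\pi\|_{C^0}+\|\sigma_\alpha-\sigma\|_{C^0}\to0,
\]
and let $(\vp_\alpha,W_\alpha)$ solve $(C_{D_\alpha,V_\alpha})$. Then a subsequence converges in $C^{1,\eta}(M)$, for every $0<\eta<1$, to a solution $(\vp_0,W_0)$ of \eqref{CD} with $\vp_0>0$.
\end{theo}

This differs from \cite[Theorem 1.1]{P} in two ways. First, $g$ is not required to be locally conformally flat. Second, \eqref{exc} does not appear in \cite{P}. Excluding it is no restriction when $V$ has no nondegenerate local maximum, as for a cosmological constant or a Klein-Gordon field. In general, however, \emph{the statement without this exclusion is false} when $n\ge6$.

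\begin{theo}\label{counter}
Let $n\ge6$ and let $M=\mathbb S^1\times\mathbb S^{n-1}$ carry the product metric, which is locally conformally flat. There are smooth focusing $V$ and $D$, with $\pi\not\equiv0$ and with no critical point common to $\tau$ and $\psi$, smooth potentials $V_\alpha\to V$ in $C^2(\RR)$, and solutions $(\vp_\alpha,W_\alpha)$ of $(C_{D,V_\alpha})$ such that $\max_M\vp_\alpha\to+\infty$.
\end{theo}

The a priori estimate on which \cite{P} rests, its Theorem 2.1, is not affected by this example. It is contained in full in Theorem \ref{Th1} below. The omission occurs in the passage to physics data: that estimate needs an inequality at the common zeros of $\nabla\tau$ and $\nabla\cB$, and when $V'(\psi)$ vanishes such zeros need not be critical points of $\psi$.

\medskip

Stability was first proved for the decoupled equation by Druet-Hebey \cite{DH}, then for the coupled system on $\mathbb S^3$ by Druet-Premoselli \cite{DP}, and in all dimensions in \cite{P}. Blowing-up solutions are constructed in \cite{DH,P}, in Premoselli-Wei \cite{PW} at critical points of $\psi$ with constant $\tau$, in Premoselli \cite{Pred} for general coupled coefficients, and in Castillon--Nguyen-The \cite{CN} when $\cB$ changes sign.

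The proofs in \cite{DP,P} select all the concentration points, expand both unknowns around each of them by an alternating iteration, and then study how the points interact. The iteration uses Neumann Green forms for $\Dg$ on small balls, which is why conformal flatness is assumed there. We need none of these steps. At the scale of the \emph{highest} peak, the Green operators of $M$ bound $\Lg W$ everywhere in a few lines. The other peaks and the negative power term can only push the solution up, so a lower bound on the solution minus one bubble holds without any information about them. After normalization, this difference converges to a solution of the linearized equation that is nonnegative at infinity, and a Liouville theorem gives the contradiction.

Several ingredients have precedents. One-sided comparison at a single bubble underlies the moving plane and moving sphere estimates of Chen-Lin \cite{CL} and Li-Zhang \cite{LZ}. Blowing up the normalized error is a standard device, see \cite{CL,Ma} and \cite[Section 4]{P}. Green's representation of the error is combined with the dilation mode in recent work on singular Yamabe metrics \cite{HJWXZ}. We take from \cite{DH,DP,P} the observations that the negative power term has a favourable sign, that it bounds solutions from below, and that a nonvanishing coupling field obstructs concentration.

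\medskip

Section \ref{frame} states the a priori estimate and deduces Theorem \ref{main}. The estimate is proved in Section \ref{proof}, using a Liouville theorem postponed to Section \ref{liou}. Section \ref{refine} contains a refinement with no counterpart in \cite{P}, needed only when $n\ge6$ and $V'(\psi)$ vanishes at a critical point of $\tau$. Theorem \ref{counter} is proved in Section \ref{instab}.

\section{A PDE framework}\label{frame}

We write $p=2^*-1$, $k=\frac{n-2}{2}$ and $c_n=\frac{n-2}{4(n-1)}$, and $\xi$ is the Euclidean metric. As in \cite{P}, we consider solutions $(u_\alpha,W_\alpha)$, with $u_\alpha>0$, of
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\triangle_gu_\alpha+h_\alpha u_\alpha=f_\alpha u_\alpha^{p}+\big(b_\alpha+|U_\alpha+\Lg W_\alpha|_g^2\big)u_\alpha^{-p-2},\\
&\Dg W_\alpha=u_\alpha^{p+1}X_\alpha+Y_\alpha .
\end{aligned}\right.
\end{equation}
The functions $h_\alpha,f_\alpha,b_\alpha$, the symmetric $2$-tensors $U_\alpha$ and the $1$-forms $X_\alpha,Y_\alpha$ are smooth, and $b_\alpha\ge0$ (a sign condition that is implicit in \cite{P}). We assume that
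\begin{equation}\label{conv}
(h_\alpha,b_\alpha,U_\alpha,Y_\alpha)\to(h_0,b_0,U_0,Y_0)\text{ in }C^0,\qquad(f_\alpha,X_\alpha)\to(f_0,X_0)\text{ in }C^2 .
\end{equation}

\begin{theo}\label{Th1}
Let $(M,g)$ be closed. Suppose that \eqref{conv} holds, that $f_0>0$ and that $\triangle_g+h_0$ is coercive. If $3\le n\le5$, suppose that $b_0\not\equiv0$ or that $X_0$ has no zero. If $n\ge6$, suppose that
\begin{equation}\label{cond}
h_0<c_nR(g)-\frac{(n-2)(n-4)}{8(n-1)}\,\frac{\triangle_gf_0}{f_0}
\end{equation}
at every common zero of $X_0$ and $\nabla f_0$. Then, for every $0<\eta<1$, the sequence $\|u_\alpha\|_{L^\infty}+\|W_\alpha\|_{C^{1,\eta}}$ is bounded.
\end{theo}

\begin{prop}\label{propdiv}
If $n\ge6$, it is enough in Theorem \ref{Th1} to assume \eqref{cond} at the common zeros of $X_0$, $\nabla f_0$ and $\dv X_0$.
\end{prop}

Besides $W^{2,q}$ estimates, the proofs use the following classical facts.

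\begin{enumerate}
\item[(F1)] If $\triangle_g+h_0$ is coercive and $h_\alpha\to h_0$ uniformly, then for large $\alpha$ the Green function of $\triangle_g+h_\alpha$ lies between $C^{-1}d_g^{2-n}$ and $Cd_g^{2-n}$, with $C$ independent of $\alpha$. See \cite[Appendix A]{DHR} and \cite{Rob}.
\item[(F2)] The operator $\Dg$ is elliptic and self-adjoint, with kernel $K_g$. Its inverse on $K_g^\perp$ is pseudodifferential of order $-2$, and operators of order $-1$ have kernels that are $O(d_g^{1-n})$, see \cite[Chapter 7]{Ta}. Hence, for $W\perp K_g$ and $1<q<\infty$, we have $\|W\|_{W^{2,q}}\le C_q\|\Dg W\|_{L^q}$ and
\[
|\Lg W|_g(x)\le C\int_Md_g(x,\cdot)^{1-n}|\Dg W|_g\,dv_g .
\]
\item[(F3)] Let $\phi\ge0$ on a ball on which the metric is $C^1$-close to $\xi$. If $\triangle\phi\le1$ and the radius is $s\le1$, the value of $\phi$ at the centre is at most $Cs^{-n}\int\phi+Cs^2$. If $|\triangle\phi|\le C_0(\phi+1)$ and the radius is $2R$, then $\sup\phi\le C(R,C_0)(\inf\phi+1)$ on the concentric ball of radius $R$. See \cite[Theorems 9.20 and 9.22]{GT}.
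\item[(F4)] The only positive solution of $\triangle_\xi B=n(n-2)B^p$ in $\RR^n$ with $\max B=B(0)=1$ is $B(y)=(1+|y|^2)^{-k}$, see \cite{CGS}.
\end{enumerate}

By considering $t\ge1$ and $t\le1$ separately, we also see that for large $\alpha$
\begin{equation}\label{elem}
f_\alpha t^p+b_\alpha t^{-p-2}\ge c\min(1,b_\alpha)\max(1,t)\quad\text{for all }t>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(u_\alpha,\sqrt{c_n}\,W_\alpha)$, with $u_\alpha=\vp_\alpha$, solves a system \eqref{sys} satisfying \eqref{conv}, where
\[
h_0=c_n\big(R(g)-|\nabla\psi|_g^2\big),\quad f_0=c_n\cB,\quad b_0=c_n\pi^2,\quad X_0=-\sqrt{c_n}\,\tfrac{n-1}{n}\nabla\tau .
\]
Let $\phi>0$ be the first eigenfunction of $\triangle_g+h_0$. Multiplying the scalar equation by $\phi^2/u_\alpha$, integrating by parts and using \eqref{elem} gives
\[
\int_M\big(|\nabla\phi|_g^2+h_\alpha\phi^2\big)dv_g\ge c\int_M\min(1,b_\alpha)\phi^2dv_g .
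\]
Since $b_0\not\equiv0$, letting $\alpha\to\infty$ shows that $\triangle_g+h_0$ is coercive.

Let $n\ge6$. At a common zero of $X_0$, $\nabla f_0$ and $\dv X_0$ we have $\nabla\tau=0$, $\triangle_g\tau=0$ and $V'(\psi)\nabla\psi=0$. As $\nabla\psi\ne0$ there, $V'(\psi)=0$ and $\triangle_g\cB=-2V''(\psi)|\nabla\psi|_g^2$. So \eqref{cond} reads $(n-4)V''(\psi)>-\cB$, which holds because \eqref{exc} is excluded.

Theorem \ref{Th1} and Proposition \ref{propdiv} now bound $u_\alpha$ from above. By (F1) and \eqref{elem}, $u_\alpha\ge c\int_M\min(1,b_\alpha)dv_g$, so $u_\alpha$ is also bounded away from $0$. Hence $W_\alpha$, and then $u_\alpha$, are bounded in $W^{2,q}$ for all $q$, and we can pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{proof}

By (F2) it suffices to bound $u_\alpha$. Suppose that $\max u_\alpha=u_\alpha(\xa)\to+\infty$ along a subsequence, with $\xa\to x_0$. We extract further subsequences freely and mostly drop the index $\alpha$. The letters $c,C$ denote positive constants independent of $\alpha$.

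Replacing $(u,W)$ by $(tu,t^{(p+3)/2}W)$ multiplies each coefficient by a power of $t$ and preserves the assumptions. We may therefore suppose that $f(\xa)=n(n-2)$.

\subsection{The highest bubble}

Define $\mu\to0$ by $u(\xa)=\mu^{-k}$. In this section and the next, \emph{the distance $d$, the Laplacian $\triangle$ and all integrals over $M$ refer to the metric $\hat g=\mu^{-2}g$}. Norms of tensors and derivatives of the coefficients are still taken with respect to $g$. We let $r=d(\xa,\cdot)$ and let $y$ be normal coordinates for $\hat g$ at $\xa$, built on convergent frames. ``Locally'' means on each set $\{r\le R\}$, where $\hat g\to\xi$ smoothly.

The diameter of $\hat g$ is $O(1/\mu)$, and its balls of radius $s$ have volume at most $Cs^n$. This gives the usual convolution estimate: for $j\in\{1,2\}$ and $j<a\ne n$,
\begin{equation}\label{giraud}
\int d(x,\cdot)^{j-n}(1+r)^{-a}\le C(1+r(x))^{j-\min(a,n)} .
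\end{equation}

Set
\[
v=\mu^ku,\qquad T=\mu^{n-1}|\Lg W|,\qquad A=\mu^{2n-2}\big(b+|U+\Lg W|^2\big).
\]
Then $0<v\le1=v(\xa)$, $\sqrt A\le T+C\mu^{n-1}$, $T\le\sqrt A+C\mu^{n-1}$, and
\begin{equation}\label{eqv}
\triangle v+\mu^2hv=fv^p+\mu^2Av^{-p-2}.
\end{equation}
By (F1), the kernel of $\cG=(\triangle+\mu^2h)^{-1}$ lies between $cd^{2-n}$ and $Cd^{2-n}$. The second equation of \eqref{sys} will be used in two ways. By (F2),
\begin{equation}\label{Tpt}
T(x)\le C\mu^{n-1}+C\int d(x,\cdot)^{1-n}v^{p+1}|X| .
\end{equation}
Testing it against a Lipschitz vector field $\Xi$ and integrating by parts gives
\begin{equation}\label{Ttest}
\int v^{p+1}X(\Xi)\le C\mu^n\int|\Xi|+C\int T\,\mu|\Lg\Xi| .
\end{equation}

\begin{claim}\label{c1}
The functions $T$ and $A$ are uniformly bounded in $M$, and $v\to B$ in $C^1_{loc}$. If $X_0(x_0)=0$, then $A\to0$ locally uniformly.
\end{claim}

\begin{proof}
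Since $1\ge v\ge\cG(fv^p)$, we have $\int d(x,\cdot)^{2-n}v^p\le C$ for all $x$. Splitting the integral in \eqref{Tpt} at distance $R$ from $x$, and using $v\le1$, we get
\[
T(x)\le C\mu^{n-1}+CR\sup_{d(x,\cdot)\le R}|X|+\frac CR .
\]
Taking $R=1$ shows that $T$ and $A$ are bounded. If $X_0(x_0)=0$, letting $\alpha\to\infty$ and then $R\to\infty$ shows that they tend to $0$ locally uniformly.

By \eqref{eqv}, $\triangle(v^{p+3})\le(p+3)v^{p+2}\triangle v\le C$. So (F3) gives
\begin{equation}\label{mean}
v(x)^{p+3}\le Cs^{-n}\int_{d(x,\cdot)\le s}v^p+Cs^2\quad\text{for }x\in M,\ 0<s\le1 .
\end{equation}
With $x=\xa$ and $s$ small we obtain $\int_{r\le1}v^p\ge c$, hence $v\ge\cG(fv^p)\ge c(1+r)^{2-n}$. The last term of \eqref{eqv} thus tends to $0$ locally uniformly. Elliptic estimates and (F4) give $v\to B$.
\end{proof}

\subsection{A one-sided estimate}

Fix $r_0>0$ with $2r_0$ below the injectivity radius of $g$, and small enough for the following. If $b_0\not\equiv0$, then $b_0\not\equiv0$ outside the $g$-ball of centre $x_0$ and radius $3r_0$. If $X_0(x_0)\ne0$, then $\langle X,X_0\rangle\ge c$ on $\{\mu r\le r_0\}$ for large $\alpha$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Regarding $B$ as a function of $r$, put
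\[
\beta=\chi(\mu r/r_0)B(r),\qquad w=v-\beta,\qquad E=f\beta^p-\triangle\beta-\mu^2h\beta .
\]
Note that $w$ and $\nabla w$ vanish at $\xa$. In normal coordinates,
\[
\triangle B=\triangle_\xi B-B'\,\partial_r\log\sqrt{\det\hat g},\qquad
\partial_r\log\sqrt{\det\hat g}=-\frac{\mu^2}{3r}\Ric_{\xa}(y,y)+O(\mu^3r^2).
\]
Together with Taylor's formula for $f$, this gives
\begin{align}
|E|&\le C\mu|\nabla f(\xa)|(1+r)^{-n-1}+C\mu^2(1+r)^{2-n}&&\text{in }M,\label{Eglob}\\
E&=\mu\langle\nabla f(\xa),y\rangle B^p+\mu^2F+o(\mu^2)&&\text{locally uniformly,}\label{Eloc}
\end{align}
where, all coefficients being evaluated at $x_0$,
\[
F(y)=\tfrac12\nabla^2f_0(y,y)B^p-\tfrac13\Ric(y,y)\frac{B'}{r}-h_0B .
\]

We sort the terms in the equation for $w$ by sign. With $t^\pm=\max(\pm t,0)$,
\begin{equation}\label{eqw}
w=\cG(P-N+E),\qquad P=f(v^p-\beta^p)^++\mu^2Av^{-p-2},\qquad N=f(v^p-\beta^p)^- .
\end{equation}
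Every other bubble is absorbed in $P\ge0$. We measure the error by
\begin{equation}\label{eps}
\ve=\|w^-\|_{L^\infty(M)}+\mu|\nabla f(\xa)|+\omega,\qquad
\omega=\begin{cases}\mu&\text{if }n=3,\\ \mu^2|\log\mu|&\text{if }n=4,\\ \mu^2&\text{if }n\ge5.\end{cases}
\end{equation}

\begin{claim}\label{c2}
We have
\begin{equation}\label{low}
w^-\le\cG(N+|E|)\le C\ve(1+r)^{-1/2}+C\omega\quad\text{in }M,
\end{equation}
and the term $C\omega$ can be omitted if $n\ge5$. Moreover,
\begin{equation}\label{master}
\int r^{2-n}P\le C\ve .
\end{equation}
\end{claim}

\begin{proof}
The first inequality follows from $P\ge0$. Next, $N\le pf\beta^{p-1}w^-\le C\ve(1+r)^{-4}$. By \eqref{Eglob},
\[
N+|E|\le C\ve(1+r)^{-5/2}+C\mu^2(1+r)^{2-n}.
\]
We apply \eqref{giraud} to the first term. If $n\ge5$, the second term is dominated by the first. If $n=3$ or $4$, its image under $\cG$ is $O(\omega)$, because the diameter is $O(1/\mu)$. This proves \eqref{low}. Finally, $w(\xa)=0$ gives $\cG P(\xa)=\cG(N-E)(\xa)\le C\ve$, which is \eqref{master}.
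\end{proof}

Read as a lower bound on $\ve$, inequality \eqref{master} shows that $\omega$ is negligible in two situations.

\begin{claim}\label{c3}
If $n\le5$ and $b_0\not\equiv0$, or if $X_0(x_0)\ne0$, then $\omega=o(\ve)$.
\end{claim}

\begin{proof}
Suppose that $n\le5$ and $b_0\not\equiv0$. Where $\mu r\ge2r_0$ we have $\beta=0$, so \eqref{elem} gives $P\ge c\mu^{k+2}\min(1,b)$. Then \eqref{master} yields $\ve\ge c\mu^k$, and $\omega=o(\mu^k)$ for $n\le5$.

Suppose now that $X_0(x_0)\ne0$. Where $v\ge2\beta$ we have $v^{p+2}\le v^p\le CP$, and elsewhere $v^{p+2}\le C(1+r)^{2-3n}$. Therefore
\begin{equation}\label{young}
\mu\sqrt A\le\mu^2Av^{-p-2}+v^{p+2}\le CP+C(1+r)^{2-3n}.
\end{equation}
Define $\rho$ by $\mu=\rho^{2-2n}$. Let
\[
\phi(r)=\int_{\max(r,\rho)}^{r_0/\mu}s^{2-n}ds\quad\text{for }r\le r_0/\mu,\qquad\phi=0\text{ elsewhere},\qquad m=\phi(0).
\]
We have $m\ge c|\log\mu|$ if $n=3$, and $m\ge c\rho^{3-n}\ge c\sqrt\mu$ if $n\ge4$.

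We take $\Xi=\phi X_0$ in \eqref{Ttest}. The left side is at least $cm$, since $v\to B$. Because $\mu\phi\le Cr^{2-n}$, we have $\mu^n\int|\Xi|\le C\mu^{n-3}$. Also $\mu|\Lg\Xi|\le C(|\phi'|+\mu\phi)$, which is at most $C\mu m$ for $r<\rho$ and at most $Cr^{2-n}$ for $r>\rho$. Using $T\le C$ in the first region, and then \eqref{young} and \eqref{master} in the second, we find
\[
cm\le C\mu^{n-3}+C\mu\rho^nm+C\int_{r>\rho}r^{2-n}\sqrt A\le C\mu^{n-3}+C\rho^{2-n}(m+1)+C\frac\ve\mu .
\]
The first two terms on the right are $o(m)$. Hence $\ve\ge c\mu m$, and $\omega=o(\mu m)$ in every dimension.
\end{proof}

\subsection{Conclusion of the proof}\label{concl}

Let $z=w/\ve$, and let
\[
\lambda=\lim\frac{\mu^2}{\ve}\in[0,1],\qquad\ell=\lim\frac{\mu\nabla f(\xa)}{\ve}\in\RR^n .
\]
If $n\le5$, the assumptions of the theorem and Claim \ref{c3} give $\omega=o(\ve)$, so $\lambda=0$. In all dimensions, then, $\omega/\ve\to\lambda$, and \eqref{low} gives
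\begin{equation}\label{zlow}
z\ge-C(1+r)^{-1/2}-o(1)\quad\text{uniformly in }M .
\end{equation}
By \eqref{eqv},
\[
\triangle z=Q_\alpha z+\frac{\mu^2}{\ve}Av^{-p-2}+\frac E\ve,\qquad Q_\alpha=pf\int_0^1(\beta+tw)^{p-1}dt-\mu^2h ,
\]
and $Q_\alpha\to Q:=n(n+2)(1+|y|^2)^{-2}$ locally uniformly. The term containing $A$ tends to $0$ locally uniformly. This follows from Claim \ref{c1} if $X_0(x_0)=0$, and from Claims \ref{c1} and \ref{c3} otherwise.

Since $z+1\ge0$ and $z(\xa)=0$, the Harnack inequality in (F3) shows that $z$ is locally bounded. By \eqref{Eloc} and elliptic estimates, $z\to z_0$ in $C^1_{loc}$, where
\[
\triangle_\xi z_0-Qz_0=H:=\langle\ell,y\rangle B^p+\lambda F,\qquad z_0(0)=0,\qquad\nabla z_0(0)=0 .
\]
By \eqref{zlow}, $\liminf_{|y|\to\infty}z_0\ge0$. Also $|H|\le C(1+|y|)^{-3}$, because $F=O(B)$ and $\lambda=0$ when $n\le5$. Proposition \ref{Liouville} below therefore gives
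\[
\int_{\RR^n}H\,\partial_iB\,dy=0\quad(1\le i\le n),\qquad\int_{\RR^n}HZ_0\,dy\ge0,\qquad\text{where }Z_0=kB+rB' .
\]
As $F$ is even, the first relations read $\ell_i\int_{\RR^n}B^{p+1}dy=0$. So $\ell=0$.

Suppose that $\lambda>0$. Then $n\ge6$, and $X_0(x_0)=0$ by Claim \ref{c3}. Since $\mu|\nabla f(\xa)|\le\ve=O(\mu^2)$, also $\nabla f_0(x_0)=0$. Averaging $F$ over spheres, and using the integrals \eqref{ints} and $f_0(x_0)=n(n-2)$, we get
\[
0\le\int_{\RR^n}FZ_0\,dy=\Big(h_0-c_nR(g)+\frac{(n-2)(n-4)}{8(n-1)}\frac{\triangle_gf_0}{f_0}\Big)(x_0)\int_{\RR^n}B^2dy .
\]
This contradicts \eqref{cond}. Hence $\lambda=0$ and $H=0$, and Proposition \ref{Liouville} gives $z_0=0$.

Thus $z\to0$ locally uniformly, and \eqref{zlow} implies that $\|z^-\|_{L^\infty(M)}\to0$. Dividing \eqref{eps} by $\ve$ and passing to the limit, we obtain $1=|\ell|+\lambda=0$. This contradiction proves Theorem \ref{Th1}. \qed

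\section{A refinement in high dimensions -- Proof of Proposition \ref{propdiv}}\label{refine}

Condition \eqref{cond} was used only at $x_0$, and only when $\lambda>0$. So we keep the notation of Section \ref{proof}, suppose that $n\ge6$, $\ve\le C\mu^2$ and $\dv X_0(x_0)\ne0$, and derive a contradiction. The idea is that of Claim \ref{c3}, with a dilation added to the test field.

Fix $K\ge1$ and now put
\[
\rho=(K\mu^{-2})^{1/n},\qquad\kappa=|X(\xa)|,\qquad m=\mu+\rho\kappa,\qquad\Omega=\{\rho\le r\le2\rho\}.
\]
Below, $c$ and $C$ do not depend on $K$, but the symbols $O$ and $o$ may. Note that $\mu^2\rho^3\to0$ and that $|X|\le\kappa+C\mu r$.

\medskip
\noindent\textbf{Step 1:} \emph{the function $\cD=|v^{p+1}-\beta^{p+1}|$ satisfies}
\begin{equation}\label{Dest}
\int r^{2-n}\cD\le C\mu^2,\qquad\rho\int_{r\le4\rho}\cD|X|=o(m).
\end{equation}
We have $\cD\le C\max(v,\beta)(P+N)$, and $\int r^{2-n}(P+N)\le C\mu^2$ by Claim \ref{c2} and its proof. This gives the first estimate. It also shows that the integral of $P+N$ is $O(\rho^{-2})$ over $\{r\le5\rho\}$, and $o(\rho^{-2})$ over any fixed set $\{r\le R\}$. Since $v^p\le\beta^p+CP$, it then follows from \eqref{mean} that $v$ is as small as we wish on $\{R\le r\le4\rho\}$ for large $R$ and $\alpha$. The same is true of $\beta$. Hence $\int_{r\le4\rho}\cD=o(\rho^{-2})$. The second estimate follows, because $|X|\le C\rho m$ on $\{r\le4\rho\}$.

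\medskip
\noindent\textbf{Step 2:} \emph{we have}
\begin{equation}\label{Test}
\int_{r\le2\rho}T=O(\rho m),\qquad\int_\Omega T\le\frac{C\mu}{\sqrt K}+o(m).
\end{equation}
We insert $v^{p+1}\le\beta^{p+1}+\cD$ in \eqref{Tpt}, for $x$ in $\{r\le2\rho\}$. By \eqref{giraud}, $\beta^{p+1}$ contributes at most $C(\kappa+\mu)(1+r)^{1-n}$. By \eqref{Dest}, the part of $\cD$ in $\{r>4\rho\}$ contributes at most $C\mu^2(\kappa+\mu)$, where $\mu^2=O(\rho^{-n})$. Call $T_1$ the contribution of the rest of $\cD$. By Fubini's theorem and \eqref{Dest},
\begin{equation}\label{Tsplit}
T\le O\big((\kappa+\mu)(1+r)^{1-n}\big)+T_1\ \text{ in }\{r\le2\rho\},\qquad\int_{r\le2\rho}T_1=o(m).
\end{equation}
This gives the first part of \eqref{Test}.

Let $S=\Omega\cap\{v>2\beta\}$. We have $w\le\cG P+C\mu^2$, so Fubini's theorem and \eqref{master} give
\[
\int_\Omega w^+\le C\rho^n\Big(\int r^{2-n}P+\mu^2\Big)=O(1).
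\]
As $w\ge c\rho^{2-n}$ on $S$, the volume of $S$ is $O(\rho^{n-2})$. Then \eqref{Tsplit} gives $\int_ST=o(m)$. On the rest of $\Omega$, the Cauchy-Schwarz inequality and \eqref{master} give
\[
\int_{\Omega\setminus S}\sqrt A\le\Big(\mu^{-2}\int_\Omega P\Big)^{1/2}\Big(\int_\Omega(2\beta)^{p+2}\Big)^{1/2}\le C\rho^{-n/2}=\frac{C\mu}{\sqrt K}.
\]
Since $T\le\sqrt A+C\mu^{n-1}$ and $\mu^{n-1}\rho^n=o(\mu)$, this proves \eqref{Test}.

\medskip
\noindent\textbf{Step 3:} \emph{conclusion.} Let $e$ be a unit vector with $X(\xa)(e)=\kappa$, and let $\pm$ be the sign of $\dv X_0(x_0)$. In the $g$-normal coordinates $x=\mu y$, take
\[
\Xi=\chi(r/\rho)\,(\pm y+\rho e)^i\frac{\partial}{\partial x^i}.
\]
Then $|\Xi|\le C\rho$. The field $\pm y+\rho e$ is conformal Killing for $\xi$, and $\partial g_{ij}=O(|x|)$, so $\mu|\Lg\Xi|\le C\mathbf 1_\Omega+C\mu^2\rho^2$. By \eqref{Test}, the right side of \eqref{Ttest} is at most $C\mu/\sqrt K+o(m)$.

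On the left side, \eqref{Dest} allows us to replace $v$ by $\beta$ at the cost of $o(m)$. We expand $X$ to first order and discard the odd terms. The remainder, including that of the volume element, is $O(\mu^2\rho)=o(m)$. We obtain
\[
\rho\kappa\int_{\RR^n}\chi(r/\rho)B^{p+1}dy+\frac\mu n|\dv X(\xa)|\int_{\RR^n}\chi(r/\rho)r^2B^{p+1}dy+o(m)\ge cm .
\]
Hence $c\le C/\sqrt K$, which is false for large $K$. \qed

\section{Instability -- Proof of Theorem \ref{counter}}\label{instab}

We glue a bubble onto the constant solution used in \cite{PW}, by a fixed point argument in weighted uniform norms in the spirit of \cite{DFM,Pred}. The second derivative of the potential at its critical point serves as the Lagrange multiplier. Symmetry removes the translations.

\subsection{The data}

Let $\theta$ be the angle on the unit circle and let $x_0=(0,e_n)\in M$. The group $\Gamma$ generated by $\theta\mapsto-\theta$ and by the stabilizer $O(n-1)$ of $e_n$ fixes $x_0$.

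No nonzero element of $K_g$ is $\Gamma$-invariant. Indeed, such an element lifts to a conformal vector field of $\RR^n\setminus\{0\}$ that is invariant under a dilation. By Liouville's classification of conformal fields, the lift is linear. So the element is a multiple of $\partial_\theta$ plus a rotation of $\mathbb S^{n-1}$, and $\Gamma$-invariance forces both to vanish. By averaging, every invariant $1$-form is therefore orthogonal to $K_g$.

Let $\tau_1(\theta)$ be smooth and even, zero near $\theta=0$, and such that $\tau_1'\ne0$ where $\cos\theta=0$. For $0<\delta\le1$ and $s\in\RR$, put
\[
\psi=\pi=\delta^2\sin\theta,\qquad\tau=\delta^2\tau_1,\qquad V_s(t)=\frac1{2c_n}\Big(1-\frac{st^2}{\delta^4+\delta^{-2}t^2}\Big).
\]
Let $\sigma$ be a constant multiple of the parallel traceless tensor $d\theta^2-g/n$, with $c_n|\sigma|^2=k^2-1$. The functions $\tau$ and $\psi$ have no common critical point. Since $c_nR(g)=k^2$, the scalar equation of $(C_{D,V_s})$ is $\triangle_gu+hu=fu^p+au^{-p-2}$, with
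\[
h=k^2-c_n|\nabla\psi|^2,\qquad f=1-s\Theta-\tfrac{n-2}{4n}\tau^2,\qquad a=c_n\big(\pi^2+|\sigma+\Lg W|^2\big).
\]
Here $\Theta=\sin^2\theta/(1+\delta^{-2}\sin^2\theta)$, so that
\begin{equation}\label{Theta}
0\le\Theta\le\min(\delta^2,\sin^2\theta),\qquad\sin^2\theta-\Theta\le\delta^{-2}\sin^4\theta .
\end{equation}
Let $j(t)=t^p-k^2t+(k^2-1)t^{-p-2}$. Then $j(1)=0$, and $\Lambda=-j'(1)>0$ because $p\le2\le k$.

Fix a smooth invariant function $\tilde d$, equal to $d_g(x_0,\cdot)^2$ near $x_0$ and positive away from $x_0$. For small $\mu>0$, set
\[
\varrho=(\mu^2+\tilde d)^{1/2},\qquad\cU=\big(n(n-2)\big)^{k/2}\mu^k\varrho^{2-n}.
\]
Then $|\sin\theta|\le C\varrho$ and, uniformly in $M$ as $\mu\to0$,
\begin{equation}\label{Uprop}
|\triangle_g\cU-\cU^p|\le C\cU,\qquad\varrho^4\cU^{p}=n(n-2)\mu^2\cU,\qquad\varrho^2\cU=o(1+\cU).
\end{equation}
The last relation is checked separately for $\varrho\le\mu^{1/4}$ and $\varrho\ge\mu^{1/4}$. We use the norms
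\[
\|\phi\|_*=\sup_M\frac{|\phi|}{\delta+\varrho^2\cU},\qquad\|H\|_{**}=\sup_M\frac{|H|}{\delta+\cU}.
\]

\subsection{The linear problem}

\begin{claim}\label{clin}
There is a constant $C_1$ with the following property, for all small $\mu$ and all $0<\delta\le1$. For every continuous invariant function $H$, the problem
\begin{equation}\label{lin}
\triangle_g\phi+\Lambda\phi-p\,\cU^{p-1}\phi+s\sin^2\theta\;\cU^p=H,\qquad\phi(x_0)=0,
\end{equation}
has a unique solution $(\phi,s)$ with $\phi$ invariant, and $\|\phi\|_*+|s|\le C_1\|H\|_{**}$.
\end{claim}

\begin{proof}
Fix $q>n$. On invariant functions, \eqref{lin} defines a map $W^{2,q}\times\RR\to L^q\times\RR$. It is a compact perturbation of the isomorphism $(\phi,s)\mapsto(\triangle_g\phi+\Lambda\phi,s)$, so it suffices to prove the estimate.

If the estimate fails, there is a sequence with $\mu\to0$, $\|\phi\|_*+|s|=1$, $\|H\|_{**}\to0$ and $s\to s_0$. The two terms of \eqref{lin} containing $\cU$ are bounded by $C\delta\mu^2\varrho^{-4}+C\mu^{k+1}\varrho^{1-n}$. Green's formula for $\triangle_g+\Lambda$ and \eqref{giraud}, rescaled, give
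\begin{equation}\label{phidec}
|\phi|\le\big(C\mu/\varrho+o(1)\big)(\delta+\varrho^2\cU).
\end{equation}
Hence $\mu^{k-2}\phi(\exp_{x_0}(\mu y))$ converges in $C^1_{loc}$, along a subsequence, to a function $z_0$ with $|z_0|\le C(1+|y|)^{-1}$. This limit solves $\triangle_\xi z_0-Qz_0=-c\,s_0y_1^2B^p$, where $c>0$ and $y_1$ is the coordinate along the circle. We have $z_0(0)=0$, and $\nabla z_0(0)=0$ by symmetry.

Proposition \ref{Liouville}, applied to $z_0$ and to $-z_0$, gives $s_0\int y_1^2B^pZ_0\,dy=0$. So $s_0=0$ by \eqref{ints}, and then $z_0=0$. With \eqref{phidec}, this implies $\|\phi\|_*+|s|\to0$, a contradiction.
\end{proof}

\subsection{The fixed point}

We choose $K\ge1$, then $\delta$ small in terms of $K$, and then $\mu$ small in terms of both. The constants $C$ depend on none of the three. Let $\mathcal C$ be the set of pairs $(\phi,s)$ with $\phi$ continuous and invariant and $\|\phi\|_*+|s|\le K$. For such a pair, put $u=1+\cU+\phi$. By \eqref{Uprop},
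\[
|\phi|\le2K\delta(1+\cU),\qquad\tfrac12(1+\cU)\le u\le\tfrac32(1+\cU).
\]
The $1$-form $-\frac{n-1}{n}u^{p+1}\nabla\tau-\pi\nabla\psi$ is invariant. It is bounded by $C\delta^2$, since $\cU\le1$ on the support of $\tau$. So the second equation of $(C_{D,V_s})$ has a unique solution $W\perp K_g$. This solution is invariant, and $|\Lg W|\le C\delta^2$ by (F2).

With this $W$, the scalar equation for $u$ is the equation in \eqref{lin} with right side $H=H_1+H_2+H_3$, where
\begin{align*}
H_1&=\cU^p-\triangle_g\cU+(k^2-h)u-\tfrac{n-2}{4n}\tau^2u^p+(a-k^2+1)u^{-p-2},\\
H_2&=s(\sin^2\theta-\Theta)\,\cU^p+s\Theta(\cU^p-u^p),\\
H_3&=j(u)+\Lambda\phi-\cU^p-p\,\cU^{p-1}\phi .
\end{align*}
First, $|H_1|\le C(\delta^2+\cU)$. Next, since $p\le2$,
\[
|u^p-\cU^p|\le C(1+\cU^{p-1})(1+K\varrho^2\cU)\le CK(1+\cU+\varrho^2\cU^p).
\]
So \eqref{Theta} and \eqref{Uprop} give
\[
|H_2|\le CK^2\delta^2(1+\cU)+C(K\delta^{-2}+K^2)\mu^2\cU .
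\]
Where $\cU\ge1$, we expand $u^p$ about $\cU$ and find
\[
|H_3|\le C\cU+C\cU^{p-2}(1+\phi)^2\le C\cU+CK^2\mu^2\cU .
\]
Where $\cU\le1$, we expand $j$ about $1$ and use $\cU^{p-1}|\phi|\le\cU^p+|\phi|^p$. This gives $|H_3|\le C\cU+C(K\delta)^p$.

By the order in which the parameters were chosen, $\|H\|_{**}\le C_2$ with $C_2$ independent of $K$. Take $K=\max(1,C_1C_2)$. Solving \eqref{lin} then maps the closed, bounded, convex set $\mathcal C\subset C^0(M)\times\RR$ into itself. This map is continuous, and it is compact by $W^{2,q}$ estimates. Schauder's theorem provides a fixed point.

For every small $\mu$ we thus have a solution $(u,W)$ of $(C_{D,V_s})$ for some $|s|\le K$. It is smooth by elliptic regularity, and $u(x_0)\ge\mu^{-k}$. The data are focusing, because $f\ge1-K\delta^2-C\delta^4>0$. We keep $\delta$ fixed and take $\mu_\alpha\to0$ such that $s_\alpha\to s_0$. Then $V_{s_\alpha}\to V_{s_0}$ uniformly on $\RR$ with all derivatives, which proves Theorem \ref{counter}. \qed

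\section{A Liouville theorem for the linearized equation}\label{liou}

In this section we work in $\RR^n$, with $r=|y|$ and $Q=n(n+2)(1+r^2)^{-2}$. Differentiating the equation in (F4) with respect to dilations and translations shows that
\[
Z_0=kB+rB'=k(1-r^2)(1+r^2)^{-n/2},\qquad Z_i=\partial_iB\quad(1\le i\le n)
\]
solve $\triangle_\xi Z=QZ$. The following is a one-sided version of the nondegeneracy of $B$, for which see \cite{BE}.

\begin{prop}\label{Liouville}
Let $n\ge3$ and let $H$ be continuous, with $|H|\le C(1+r)^{-3}$. Let $z\in C^1(\RR^n)$ be a weak solution of $\triangle_\xi z-Qz=H$ such that $\liminf_{r\to\infty}z\ge0$. Then
\[
\int HZ_0\,dy\ge0,\qquad\int HZ_i\,dy=0\quad(1\le i\le n).
\]
If moreover $H=0$, $z(0)=0$ and $\nabla z(0)=0$, then $z=0$.
\end{prop}

\begin{proof}
Let $G$ be the fundamental solution of $\triangle_\xi$. Since $z$ is bounded from below, $(Qz+H)^-\le C(1+r)^{-3}$. The function $z+G*(Qz+H)^-$ is superharmonic with nonnegative lower limit at infinity, so it is nonnegative. By the Riesz decomposition theorem \cite[Chapter 4]{AG}, it is the potential of $(Qz+H)^+$ plus a nonnegative harmonic function, which must be a constant $L$. Thus
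\begin{equation}\label{riesz}
z=L+G*(Qz+H),\qquad L\ge0,\qquad\int(1+r)^{2-n}Q|z|\,dy<\infty .
\end{equation}
For $0\le i\le n$ we have $G*(QZ_i)=Z_i$ and $G*|QZ_i|\le C(1+r)^{2-n}$. We multiply \eqref{riesz} by $QZ_i$, integrate, and apply Fubini's theorem. The terms containing $z$ cancel, leaving
\[
\int HZ_i\,dy=-L\int QZ_i\,dy .
\]
The last integral vanishes for $i\ge1$. For $i=0$ it equals $\int\triangle_\xi Z_0\,dy$, which is negative because $Z_0\sim-kr^{2-n}$ at infinity. This proves the first statement.

If $H=0$, it follows that $L=0$ and $z=G*(Qz)$. We transfer $z/B$ to $\mathbb S^n$ by stereographic projection. By \eqref{riesz}, the resulting function $\tilde z$ is integrable. By conformal covariance of the Green function, the equation $z=G*(Qz)$ becomes
\[
\tilde z=\tfrac{n(n+2)}4\big(\triangle_{\mathbb S^n}+\tfrac{n(n-2)}4\big)^{-1}\tilde z .
\]
So $\triangle_{\mathbb S^n}\tilde z=n\tilde z$, and $\tilde z$ is a first spherical harmonic. This means that $z$ is a linear combination of $Z_0,\dots,Z_n$. The conditions at the origin force $z=0$.
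\end{proof}

Finally, for $n\ge5$ and $I=\int B^2dy$, we have
\begin{equation}\label{ints}
\int BZ_0\,dy=-I,\quad\int r^2B^pZ_0\,dy=-\frac{n-4}{4(n-1)}I,\quad\int rB'Z_0\,dy=\frac{3n(n-2)}{4(n-1)}I .
\end{equation}
To see this, let $I_j=\int r^{2j}(1+r^2)^{-n}dy$. The recursion for the Beta function gives $I_1=\frac n{n-2}I_0$ and $I_2=\frac{n+2}{n-4}I_1$. Hence $I=I_0+2I_1+I_2=\frac{4(n-1)(n-2)}{n(n-4)}I_1$. After an integration by parts, the three integrals in \eqref{ints} equal $-I$, $-\frac{n-2}nI_1$ and $(n-2)^2I_2-\frac{n(n-2)}4I$ respectively.

\end{document}
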